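\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unthm}{Theorem}
\newtheorem*{uncor}{Corollary}
\newtheorem*{unprop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}\newcommand{\bK}{\mathbb K}\newcommand{\bX}{\mathbb X}
\newcommand{\atom}[1]{\langle#1\rangle}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\Hom}{Hom}

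\title{Nerves and joins of $\omega$-categories with one free loop-free factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complicial nerve preserves the join and the Gray tensor product of a strong Steiner $\omega$-category with an arbitrary strict $\omega$-category, up to a complicial inner anodyne extension. In particular, it preserves both cones on every $\omega$-category. For two arbitrary factors the statement is false, already for the free $2$-category on one object and one $2$-cell.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A strict $\omega$-category becomes a weak one by taking its nerve. The nerve is a right adjoint, so it need not respect constructions defined by colimits. Performed among weak $\omega$-categories, such a construction may contain homotopies that its strict version has collapsed. Two basic examples are the join, which represents lax cones, and the Gray tensor product, which represents lax transformations. It is useful to know when they can safely be computed strictly.

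For the Roberts--Street nerve $N$, which takes values in complicial sets, the question for the join concerns the natural inclusion
\[N\cA\star N\cB\hookrightarrow N(\cA\star\cB).\]
Gagna--Ozornova--Rovelli \cite{GOR} proved that it is a complicial inner anodyne extension when one factor is a point and the other is a strong Steiner $\omega$-category. Maehara \cite{Mae} treated orientals independently, and Ozornova--Rovelli \cite{OR2} proved an analogue for suspensions.

Later progress was mostly made in globular models, which are equivalent to the complicial one by work of Loubaton \cite{Lou1}. Loubaton showed that gaunt $\omega$-categories remain strict under the weak cones and lax double mapping cylinders \cite{Lou2}, and under the weak Gray tensor product with a globular sum \cite{Lou3}. The pasting theorems of Campion \cite{Cam} and Chanavat \cite{Cha} show that strong Steiner $\omega$-categories are also free as weak $\omega$-categories. This governs products in which \emph{both} factors are strong Steiner; see Gepner--Heine \cite{GH} for the join in that setting. To our knowledge, none of these results covers a general strong Steiner factor together with an arbitrary second factor. This is the case we settle.

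\begin{unthm}[Theorems \ref{main} and \ref{maindual}]
Let $\cP$ and $\cC$ be strict $\omega$-categories. If $\cP$ is strong Steiner, the natural inclusions
\[N\cP\star N\cC\hookrightarrow N(\cP\star\cC)\quad\text{and}\quad N\cP\otimes N\cC\hookrightarrow N(\cP\otimes\cC)\]
are complicial inner anodyne extensions. If the odd dual $\cP^{\op}$ is strong Steiner, the same holds with the two factors in the other order.
\end{unthm}

Nothing is assumed about $\cC$, which may have relations, loops and invertible cells. Taking $\cP=[0]$ therefore removes the hypothesis from the theorem of \cite{GOR}.

\begin{uncor}[Corollary \ref{cones}]
For every strict $\omega$-category $\cC$, the inclusions $\Delta[0]\star N\cC\hookrightarrow N([0]\star\cC)$ and $N\cC\star\Delta[0]\hookrightarrow N(\cC\star[0])$ are complicial inner anodyne extensions.
\end{uncor}

One might hope that no hypothesis is needed on either factor. This is false, even for free $2$-categories and even on underlying homotopy types.

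\begin{unprop}[Proposition \ref{counter}]
Let $\cS$ be the free $2$-category on one object and one $2$-cell. The inclusions $N\cS\star N\cS\hookrightarrow N(\cS\star\cS)$ and $N\cS\otimes N\cS\hookrightarrow N(\cS\otimes\cS)$ are not homology isomorphisms.
\end{unprop}

We do not classify all pairs for which the comparison is an equivalence. In particular, we leave open the case of $\cC\star\cP$ when $\cC$ is arbitrary and $\cP$ is strong Steiner but $\cP^{\op}$ is not.

The proof rests on \emph{collages}, that is, lax double mapping cylinders. The main new idea is Theorem \ref{structure}: every finite strong Steiner complex is a retract of a collage of smaller ones. It is combined with Theorem \ref{collage}, which says that the nerve preserves all collages. The latter is a complicial counterpart of Loubaton's theorem in \cite{Lou2}, without the gauntness assumption. We prove it directly, using a deformation adapted from the interpolation formulas of Steiner \cite{Ste2} and of \cite{GOR}. No pasting theorem or comparison with a globular weak model is used.

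\section{Strict and weak $\omega$-categories}

This section lists the known results that we use and derives two lemmas about the unit of the nerve adjunction. All $\omega$-categories and functors are strict. A cell is \emph{trivial} if it is an identity.

\subsection{Steiner's algebraic models}

A \emph{complex} is an augmented directed chain complex. Maps of complexes preserve augmentation and positivity. We write $\lambda\dashv\nu$ for Steiner's adjunction. The cells of $\nu K$ are tables of positive chains of $K$, and top entries add under composition.

If $K$ has a basis, write $\partial z=\partial^+z-\partial^-z$, where the $\partial^\pm z$ are positive and have disjoint supports. For a basis element $a$ of degree $|a|=n$, put $a_n^\pm=a$ and $a_{q-1}^\pm=\partial^\pm a_q^\pm$, and put $a_q^\pm=0$ for $q\notin[0,n]$. These chains form the table of the \emph{atom} $\atom a$. The complex is \emph{strong Steiner} if $\epsilon a_0^\pm=1$ for all $a$ and the basis has an \emph{admissible order}: a total order in which each $a$ follows the support of $\partial^-a$ and precedes the support of $\partial^+a$. We then also call $\nu K$ strong Steiner.

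\begin{thm}[{\cite[\S\S5--6]{Ste1}}]\label{steiner}
The functor $\nu$ is fully faithful on strong Steiner complexes. For such a complex $K$, the $\omega$-category $\nu K$ is freely generated by its atoms.
\end{thm}

A \emph{based subcomplex} is one spanned by part of the basis, and it is again strong Steiner. If it omits a single basis element $a$, then $\nu K$ is obtained from its image under $\nu$ by attaching the cell $\atom a$.

The orientals $\cO[n]=\nu O[n]$, the disks $\cD[n]=\nu D[n]$ and all globular sums are strong Steiner. The top cell $\cD[n]\to\cO[n]$ has a retraction
\begin{equation}\label{retr}r\colon\cO[n]\to\cD[n].\end{equation}
It is obtained inductively from the map of $O[n]$ to the suspension of $O[n-1]$ that sends a face $\tau n$ to the suspension of $\tau$.

The join and the Gray tensor product of $\omega$-categories are those of \cite{AM}. Both preserve connected colimits in each variable, and $\cO[p]\star\cO[q]\cong\cO[p+1+q]$ for $p,q\ge-1$, where $\cO[-1]=\emptyset$.

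\subsection{Complicial sets}

We work with simplicial sets with marking, in the notation of \cite[\S1]{GOR}. \emph{Inner anodyne} means complicial inner anodyne: a retract of a transfinite composite of pushouts of the maps $\Lambda^p[m]\to\Delta^p[m]$ and $\Delta^p[m]'\to\Delta^p[m]''$ with $0<p<m$. An \emph{inner fibration} is a map with the right lifting property against these. A subobject is \emph{regular} if it carries the induced marking.

A simplex of $X\star Y$ is marked if one of its two components is. The tensor product $X\otimes Y$ has underlying simplicial set $X\times Y$, and an $m$-simplex $(x,y)$ is marked if, for every $0\le p\le m$, at least one of $x|_{[0,p]}$ and $y|_{[p,m]}$ is marked. The $m$-simplices of the nerve $N\cE$ are the functors $\cO[m]\to\cE$. The marked ones are those that send the top cell to a trivial cell. The left adjoint of $N$ is denoted by $c$.

We use the following results of Verity.
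\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V1} The functor $N$ is fully faithful, and $c$ inverts inner anodyne maps \cite[Theorem 266]{Ver1}. Moreover $c(X\otimes Y)\cong cX\otimes cY$ naturally \cite[\S11.4]{Ver1}.
\item\label{V2} There is a combinatorial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the weak complicial sets \cite[Example 104]{Ver2}. Nerves are fibrant, and inner anodyne maps are acyclic cofibrations.
\item\label{V3} Suppose that $Z\to\Delta[0]$ is an inner fibration and that every marked edge of $Z$ extends to the fully marked nerve of the walking isomorphism. Then $Z$ is fibrant. An inner fibration between fibrant objects is a fibration if it lifts marked edges with prescribed source or target \cite[\S\S4, 6]{Ver2}.
\item\label{V4} Both $\star$ and $\otimes$ preserve inner anodyne maps in each variable \cite[Observation 40 and \S5]{Ver2}.
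\end{enumerate}
\emph{Weak equivalence} refers to \ref{V2}. That model structure is left proper. Its weak equivalences are closed under filtered colimits, since the generating cofibrations are maps between finitely presentable objects.

Call an $(m+1)$-simplex $\omega$ \emph{good at $p$}, for $0<p\le m$, if the following two conditions hold:
\begin{itemize}[leftmargin=*]
\item every face of $\omega$ containing the vertices $p-1,p,p+1$ is marked;
\item if $d_p\omega$ is marked, then so are $d_{p-1}\omega$ and $d_{p+1}\omega$.
\end{itemize}
Suppose that a regular subobject contains the $p$-th horn of such an $\omega$, and that $\omega$ and $d_p\omega$ are non-degenerate and lie outside it. Adjoining them is then a pushout of $\Lambda^p[m+1]\to\Delta^p[m+1]$ or of $\Lambda^p[m+1]'\to\Delta^p[m+1]''$, so it is inner anodyne \cite[Lemma 1.12]{OR1}.

\subsection{Exact objects}

\begin{defn}
A simplicial set with marking $X$ is \emph{exact} if the unit $X\to NcX$ is inner anodyne.
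\end{defn}

Retracts of exact objects are exact. By \ref{V1}, $X$ is exact as soon as it admits some inner anodyne map to a nerve. The next lemma is the analogue of a fact about quasi-categories; compare \cite{Stv}.

\begin{lem}\label{upgrade}
An injective weak equivalence $j\colon X\to N\cE$ is inner anodyne.
\end{lem}

\begin{proof}
Use the small object argument to factor $j$ as an inner anodyne map $X\to Z$ followed by an inner fibration $p\colon Z\to N\cE$. Let $Z^\circ\subseteq Z$ consist of the simplices all of whose positive-dimensional faces are marked. This is a quasi-category.

The marked edges of $N\cE$, and hence those of $X$, are degenerate. Every further marked edge of $Z$ is created by a pushout of $\Delta^1[2]'\to\Delta^1[2]''$, which exhibits it as a composite in $Z^\circ$ of earlier marked edges. So every morphism in the homotopy category of $Z^\circ$ is an identity, and $Z^\circ$ is a Kan complex. By \ref{V3}, $Z$ is fibrant and $p$ is a fibration. Since $p$ is also a weak equivalence, $j$ lifts against it and is a retract of $X\to Z$.
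\end{proof}

Let $\cA\triangleright\cB$ be obtained from $\cA\amalg\cB$ by adding a terminal hom-$\omega$-category from each object of $\cA$ to each object of $\cB$. There are evident maps
\begin{equation}\label{naive}
N\cA\star N\cB\to N(\cA\triangleright\cB)\quad\text{and}\quad N\cA\otimes N\cB\to N(\cA\times\cB),
\end{equation}
and they are bijective on simplices. Hence the units of $N\cA\star N\cB$ and $N\cA\otimes N\cB$ are injective.

By \ref{V1}, the second of these units is a natural inclusion $N\cA\otimes N\cB\hookrightarrow N(\cA\otimes\cB)$. For the join, there is a natural inclusion $N\cA\star N\cB\hookrightarrow N(\cA\star\cB)$ sending $(\alpha,\beta)$ to $\alpha\star\beta$ \cite[\S1.4]{GOR}. It is also the unit, by the following lemma.

\begin{lem}\label{cjoin}
The adjoint functor $\theta\colon c(N\cA\star N\cB)\to\cA\star\cB$ is invertible.
\end{lem}

\begin{proof}
The maps $\Delta[n]\to N\cO[n]$ are inner anodyne \cite{GOR,Mae}. So $\theta$ is invertible for orientals, by \ref{V1} and \ref{V4}.

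Every $\cA$ is the colimit of the orientals over it, where the orientals form a full subcategory that includes $\emptyset$. This is known \cite{GH}, and can be seen as follows. A cocone with vertex $\cE$ is a simplicial map $N\cA\to N\cE$ that commutes with all functors between orientals. Let $\iota\colon\cD[n]\to\cO[n]$ be the top cell, and let $\kappa\colon\cD[n]\to\cD[n]$ classify the identity of the source. An $n$-simplex $x$ is marked exactly when $x\iota r=x\iota\kappa r$. The simplicial map therefore preserves markings, and so comes from a unique functor.

These colimits are connected, so $\cA\star\cB$ is the colimit of the $\cO[p]\star\cO[q]\cong c(N\cO[p]\star N\cO[q])$. This gives a section $\psi$ of $\theta$. The maps $N\cO[p]\star N\cO[q]\to N\cA\star N\cB$ are jointly surjective, so their images under $c$ are jointly epimorphic. Hence $\psi\theta=\id$.
\end{proof}

\section{Collages}

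We define the collage of a span in three settings: complexes, simplicial sets with marking, and $\omega$-categories.

\subsection{Collages of complexes}

For a span of complexes $\bK=(A\xleftarrow fW\xrightarrow gB)$, put
\[\Col\bK=A\oplus eW\oplus B,\qquad\partial(ey)=gy-fy-e\,\partial y,\]
where $eW$ is a copy of $W$ shifted up by one degree. The collage maps to $O[1]$, with $A$ over $0$ and $B$ over $1$.

If $A$, $W$ and $B$ are strong Steiner, so is $\Col\bK$. Indeed, descending induction on $q$ gives
\begin{equation}\label{colatom}
(ey)_q^-=fy_q^-+ey_{q-1}^+,\qquad(ey)_q^+=gy_q^++ey_{q-1}^-,
\end{equation}
so the entries of degree $0$ have augmentation $1$. An admissible order lists the basis of $A$, then that of $eW$ in the reverse of the order of $W$, and then that of $B$.

The \emph{weight} of a finite strong Steiner complex is $\sum_a(|a|+1)$, summed over its basis. The only such complexes of weight at most $1$ are $0$ and $O[0]$.

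\begin{thm}\label{structure}
Every finite strong Steiner complex $P$ of weight at least $2$ is a retract of the collage of a span of strong Steiner complexes of smaller weight.
\end{thm}

\begin{proof}
Fix an admissible order and a basis element $b$ of maximal degree $n$. Let $P^\circ$ be the subcomplex spanned by the other basis elements. If $n=0$, then $P$ is the collage of $P^\circ\leftarrow0\to O[0]$. Assume from now on that $n\ge1$.

Let $W$ be obtained from $P^\circ$ by adding a basis element $w$ of degree $n-1$ with
\[\partial w=\partial(\partial^-b)=\partial(\partial^+b),\]
and with $\epsilon w=1$ if $n=1$. Then $w_q^\pm=b_q^\pm$ for $q\le n-2$. The support of $\partial^-w=\partial^-(\partial^-b)$ precedes $b$, and that of $\partial^+w=\partial^+(\partial^+b)$ follows $b$. Putting $w$ in the place of $b$ therefore gives an admissible order. So $W$ is strong Steiner, and both $W$ and $P^\circ$ have smaller weight than $P$.

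Let $f,g\colon W\to P^\circ$ be the identity on $P^\circ$, with $fw=\partial^-b$ and $gw=\partial^+b$. Write $z_0$ and $z_1$ for the two copies of a chain $z\in P^\circ$ in the collage $J$ of this span. There is a map of complexes $\rho\colon J\to P$ given by
\[\rho(z_0)=\rho(z_1)=z,\qquad\rho(ez)=0,\qquad\rho(ew)=b.\]

To construct a section, let $\pi_0$ and $\pi_1$ be the projections of $P^\circ$ onto the spans of the basis elements that precede and follow $b$, respectively. Put
\[\delta=\partial\pi_0-\pi_0\partial=\pi_1\partial\pi_0-\pi_0\partial\pi_1.\]
The operator $\delta$ is positive, because $\delta a=\pi_1\partial^+a$ for $a<b$ and $\delta a=\pi_0\partial^-a$ for $a>b$. It also satisfies $\partial\delta=-\delta\partial$. Define $s\colon P\to J$ by
\[s(z)=(\pi_0z)_0+e\,\delta z+(\pi_1z)_1,\qquad s(b)=ew.\]
This map is positive, preserves the augmentation, and satisfies $\rho s=\id$. For $z\in P^\circ$ we have
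\[\partial s(z)=(\partial\pi_0z-\delta z)_0-e\,\partial\delta z+(\partial\pi_1z+\delta z)_1=s(\partial z).\]
Finally, $\pi_0\partial b=-\partial^-b$, $\pi_1\partial b=\partial^+b$ and $\delta\partial b=-\partial w$. Hence
\[s(\partial b)=-(\partial^-b)_0-e\,\partial w+(\partial^+b)_1=\partial s(b).\qedhere\]
\end{proof}

\subsection{Collages of simplicial sets with marking}

The following is a marked variant of Lurie's relative join.

\begin{defn}
Let $\bX=(X\xleftarrow fY\xrightarrow gZ)$ be a span of simplicial sets with marking. The object $M\bX$ contains $X$ and $Z$ as disjoint regular subobjects. Its remaining $m$-simplices, called \emph{mixed}, are the pairs
\[(u,w)\in X_m\times Y_l,\qquad0\le l<m,\]
such that $f(w)$ is the face of $u$ on its last $l+1$ vertices. These are the \emph{back} vertices, and the others are the \emph{front} vertices.

Simplicial operators act on $u$ and $w$ by restriction. An operator that meets only front vertices yields the corresponding simplex of $u$ in $X$. One that meets only back vertices yields the corresponding simplex of $g(w)$ in $Z$.

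The simplex $(u,w)$ is marked if $u$ is marked and, in case there is only one front vertex, $w$ is marked as well.
\end{defn}

Comparing definitions, we see that
\begin{equation}\label{special}
M(\Delta[0]\leftarrow Y=Y)=\Delta[0]\star Y,\qquad M(Y=Y=Y)=\Delta[1]\otimes Y.
\end{equation}

\begin{lem}\label{products}
For every simplicial set with marking $S$, the object $M\bX\star S$ is a retract of $M(\bX\star S)$, and $M\bX\otimes S\cong M(\bX\otimes S)$.
\end{lem}

\begin{proof}
Write a simplex $u$ of $X$ as $(u,\emptyset)$. The section $M\bX\star S\to M(\bX\star S)$ is the identity on $Z\star S$ and sends $(u,w)\star s$ to $(u\star s,w\star s)$.

The retraction is the identity on $X\star S$ and on $Z\star S$. It sends a mixed simplex $(u\star s,w\star s)$ with $w\ne\emptyset$ to $(u,w)\star s$. It sends a mixed simplex whose back vertices all lie in $S$ to its first component, in $X\star S$. Both maps are simplicial, and their composite is the identity.

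For the markings, note that if $w\neq\emptyset$, then each of $(u,w)\star s$ and $(u\star s,w\star s)$ is marked exactly when $(u,w)$ or $s$ is. If $u\star s\in X\star S$ is marked, then either $s$ is marked or $u$ is marked and so has at least two vertices. In both cases $(u\star s,s)$ is marked. Conversely, the first component of a marked mixed simplex is marked.

The objects $M\bX\otimes S$ and $M(\bX\otimes S)$ have the same simplices. Consider a mixed $m$-simplex $((u,w),s)$. If it has at least two front vertices, an initial face of $(u,w)$ is marked exactly when the same face of $u$ is. So both markings ask that $(u,s)$ be marked. If it has one front vertex, then for $p\ge1$ the face $(u,w)|_{[0,p]}$ is marked exactly when $u|_{[0,p]}$ and $w|_{[0,p-1]}$ are. So both markings ask that $(u,s)$ and $(w,s|_{[1,m]})$ be marked.
\end{proof}

\begin{lem}\label{invariance}
A levelwise inner anodyne map of spans induces an injective weak equivalence on $M$.
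\end{lem}

\begin{proof}
Injectivity is clear. Put $T\bX=X\amalg_Y(\Delta[1]\otimes Y)\amalg_YZ$. By \ref{V4} and the gluing lemma, $T$ sends the given map to a weak equivalence. It thus suffices to show that the natural map $T\bX\to M\bX$ given by \eqref{special} is always a weak equivalence.

Factor $f$ as a monomorphism $Y\to X'$ followed by a trivial fibration $X'\to X$. The induced map on $T$ is a weak equivalence by left properness. The induced map on $M$ is a trivial fibration. Indeed, it reflects markings, and lifting a mixed simplex $(u,w)$ with prescribed boundary amounts to lifting $u$ with prescribed boundary; if there is only one front vertex, the $0$-th face of the lift is prescribed to be the image of $w$. So we may assume that $f$ is injective. We show that $T\bX\to M\bX$ is then inner anodyne.

Let $u\in X_m$ be non-degenerate, and put $u^{m+1}=u$. For $j\le m$ with $u|_{[j,m]}$ in $Y$, let $\omega^j$ be the mixed simplex with first component $s_ju$ and $j+1$ front vertices. If $j\ge1$, also let $u^j$ be the mixed simplex with first component $u$ and $j$ front vertices. As $u$ and $j$ vary, these are all the non-degenerate mixed simplices.

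For $j\ge1$ we have $d_j\omega^j=u^j$ and $d_{j+1}\omega^j=u^{j+1}$. The other faces of $\omega^j$ lie over proper faces of $u$. Moreover $\omega^j$ is good at $j$. Indeed, its faces containing $j-1,j,j+1$ have a degenerate first component and at least two front vertices. If $u^j$ is marked, then so is $u$, and hence $u^{j+1}$. So is $d_{j-1}\omega^j$, which has a degenerate first component, the same second component as $u^j$, and the same number of front vertices.

Now proceed by increasing dimension of $u$ and, for each $u$, by decreasing $j\ge1$. If $u\notin Y$, adjoin $\omega^j$ and $u^j$ along the $j$-th horn. If $u\in Y$, these simplices are already present, as is $\omega^0$, and the $\omega^j$ have the correct marking. If $u^j$ lacks its marking, a thinness extension along $\omega^j$ supplies it. This builds $M\bX$ from $T\bX$.
\end{proof}

\subsection{Collages of $\omega$-categories}

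We define the collage of a span of $\omega$-categories by describing the functors into it.

Let $K$ be a finite strong Steiner complex with a map $t\colon K\to O[1]$. A basis element $a$ has \emph{type $i$} if $\atom a$ lies over the object $i$ of $[1]$, and is \emph{mixed} otherwise. Let $K_i$ be the span of the basis elements of type $i$. A composite lies over $i$ only if its factors do. By Theorem \ref{steiner}, all entries of a cell over $i$ therefore belong to $K_i$. Consequently $K_0$ and $K_1$ are subcomplexes, and they are preserved by maps over $O[1]$.

\begin{defn}
The span $Q(K)=Q(K,t)=(Q_A\supseteq Q_W\subseteq Q_B)$ has the following bases:
\begin{itemize}[leftmargin=*]
\item $Q_W$ has an element $\bar a$ of degree $|a|-1$ for each mixed $a$;
\item $Q_A$ has in addition an element $a'$ of degree $|a|$ for each $a$ not of type $1$;
\item $Q_B$ has in addition an element $a''$ of degree $|a|$ for each $a$ not of type $0$.
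\end{itemize}
We set undefined symbols equal to zero, extend the notation linearly, and put
\[\partial\bar z=-\overline{\partial z},\qquad\partial z'=(\partial z)'+\bar z,\qquad\partial z''=(\partial z)''-\bar z.\]
Basis elements of degree $0$ have augmentation $1$.
\end{defn}

In degree $0$, the numbers $\epsilon z'$, $\epsilon\bar z$ and $\epsilon z''$ are the coefficients of $[0]$, $[0,1]$ and $[1]$ in $tz$. It follows that these are complexes, and that they are functorial for maps over $O[1]$.

They are strong Steiner. Descending induction on $q$ gives
\begin{equation}\label{qatom}
\begin{aligned}
(\bar a)_q^-&=\overline{a_{q+1}^+},&(\bar a)_q^+&=\overline{a_{q+1}^-},\\
(a')_q^-&=(a_q^-)',&(a')_q^+&=(a_q^+)'+\overline{a_{q+1}^-},\\
(a'')_q^-&=(a_q^-)''+\overline{a_{q+1}^+},\qquad&(a'')_q^+&=(a_q^+)''.
\end{aligned}
\end{equation}
The entries of degree $0$ have augmentation $1$, because $ta_1^\pm=[0,1]$ for mixed $a$. For admissible orders, order the $a'$ and the $a''$ as in $K$ and the $\bar a$ in reverse, placing the $\bar a$ last in $Q_A$ and first in $Q_B$.

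Call a span of $\omega$-categories \emph{algebraic} if it has the form $\nu\bK$ for a span $\bK$ of finite strong Steiner complexes.

\begin{prop}\label{strictcol}
For every span $\bA=(\cA\leftarrow\cW\to\cB)$ of $\omega$-categories there is an $\omega$-category $\Col\bA$ with bijections
\[\Hom(\nu K,\Col\bA)\cong\coprod_{t\colon K\to O[1]}\Hom(\nu Q(K,t),\bA),\]
natural in $\bA$ and in the finite strong Steiner complex $K$. For algebraic spans there is a natural isomorphism $\Col\nu\bK\cong\nu\Col\bK$.
\end{prop}

\begin{proof}
Write $F(K)$ for the right-hand side, so that $F(0)$ is a point. Suppose that $K$ is obtained from a based subcomplex $K^\circ$ by adding a basis element $a$ of degree $n$. We claim that
\[F(K)=F(K^\circ)\times_{F(\partial D[n])}F(D[n]).\]
The maps $t$ glue by Theorem \ref{steiner}, so fix one. Then $Q(K)$ is obtained from $Q(K^\circ)$ by adding those of $\bar a,a',a''$ that are defined, and likewise for $Q(\partial D[n])\subseteq Q(D[n])$. By \eqref{qatom}, the map $Q(D[n])\to Q(K)$ sends the new atoms to the new atoms. So, by Theorem \ref{steiner}, the square of spans becomes a levelwise pushout after applying $\nu$. This proves the claim.

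By induction on cells, $F$ sends unions of based subcomplexes to pullbacks. Its restriction to globular sums thus satisfies the Segal conditions, and defines an $\omega$-category $\Col\bA$ \cite{Ber}. The resulting natural map $F(K)\to\Hom(\nu K,\Col\bA)$ is bijective for disks. By the claim it is bijective for all $K$, by induction on the dimension and then on the number of cells.

Finally, write a map $x\colon K\to\Col\bK$ as
\[x=x_A+e\,x_W+x_B,\]
and let $t$ be its composite with the projection to $O[1]$. Then $x(K_0)\subseteq A$ and $x(K_1)\subseteq B$. The equation $\partial x=x\partial$ says precisely that $z'\mapsto x_Az$, $\bar z\mapsto x_Wz$, $z''\mapsto x_Bz$ defines a map of spans $Q(K,t)\to\bK$. This gives the last assertion.
\end{proof}

\section{Features of simplices of nerves of collages}

Fix a span $\bA=(\cA\xleftarrow f\cW\xrightarrow g\cB)$ of $\omega$-categories, and put $E=N\Col\bA$ and $M=M(N\bA)$. The goal of this section is the following theorem.

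\begin{thm}\label{collage}
There is a natural inner anodyne map $M(N\bA)\to N\Col\bA$.
\end{thm}

A simplex of $E$ lies over a monotone map $t\colon[m]\to[1]$. The simplices with $t$ constant form regular copies of $N\cA$ and $N\cB$. The others are \emph{mixed}. They have front vertices $[0,k]$ and back vertices $[k+1,m]$, and we put $l=m-k-1$. We write $\sigma$ for front faces, $\tau$ for back faces and $\iota$ for the top face of $[m]$, and we denote concatenation of faces by juxtaposition.

With $Q=Q(O[m],t)$, a mixed simplex $x$ is a map of spans $\nu Q\to\bA$. It induces a functor $x_*\colon\nu\Col Q\to\Col\bA$, which carries a universal mixed simplex to $x$. Since $\nu Q$ is algebraic, the Yoneda lemma gives the following principle. \emph{A natural operation on mixed simplices that is defined for algebraic spans extends uniquely to all spans, and identities between such operations persist.} We may therefore calculate with chains, writing $x=x_A+e\,x_W+x_B$ as above.

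\subsection{Marked simplices}

A mixed edge is never marked. In higher dimensions we have the following criterion.

\begin{lem}\label{marked}
For a mixed $m$-simplex $x$ with $m\ge2$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $x$ is marked;
\item the map $\nu Q\to\bA$ sends $\atom{\iota'}$, $\atom{\bar\iota}$ and $\atom{\iota''}$ to trivial cells;
\item $x_*$ sends every $m$-cell to a trivial cell.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) holds, the composite $\nu Q(D[m])\to\nu Q\to\bA$ factors through $\nu Q(D[m-1])$. The three components of this last span have dimensions $m-1$, $m-2$ and $m-1$. By \eqref{qatom}, this gives (2).

Assume (2). The only basis elements of degree $m$ in $\Col Q$ are $\iota'$, $e\bar\iota$ and $\iota''$, so it suffices to show that $x_*$ makes their atoms trivial. This is clear for $\iota'$ and $\iota''$. By \eqref{colatom}, $x_*\atom{e\bar\iota}$ is the image of the top cell of the collage of the constant span on $\cD[m-1]$, under the map that classifies the image of $\atom{\bar\iota}$ in $\cW$. That map factors through the collage of the constant span on $\cD[m-2]$, which has dimension $m-1$. This proves (3).

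Clearly (3) implies (1).
\end{proof}

\subsection{The comparison map}

For an algebraic span, send a mixed simplex $(u,w)$ of $M$ to the map of complexes $x$ given by
\[x(\sigma)=u(\sigma),\qquad x(\tau)=gw(\tau),\qquad
x(\sigma\tau)=\begin{cases}u(\sigma\tau)+e\,w(\tau)&\text{if $\sigma$ is a vertex,}\\u(\sigma\tau)&\text{otherwise.}\end{cases}\]
This formula commutes with simplicial operators. Mixed simplices of $M$ are corepresented by the algebraic span
\[R=(O[m]\supseteq O[k+1,m]=O[k+1,m]),\]
so the formula defines a simplicial map $M\to E$ for every span.

\begin{lem}\label{standard}
The map $M\to E$ is a regular inclusion. For an algebraic span, a mixed simplex $x$ lies in $M$ if and only if $x_B$ vanishes on all faces with a front vertex and $x_W$ vanishes on all faces with at least two front vertices.
\end{lem}

\begin{proof}
The formula corresponds to a map $Q\to R$. The first two components of this map have the sections $z\mapsto z'+\overline{0z}$, where $0z$ is the face $z$ with the vertex $0$ prepended, and is zero if $0\in z$. So $x$ determines $u$ and $w$.

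The map $Q\to R$ sends $\atom{\iota'}$ to the top cell of $\cO[m]$, and $\atom{\iota''}$ to a trivial cell. It sends $\atom{\bar\iota}$ to the top cell of $\cO[k+1,m]$ if $k=0$, and to a trivial cell otherwise. By Lemma \ref{marked}, the two markings agree.

The stated conditions are clearly necessary. Assume that they hold. Applying $\partial x=x\partial$ to a face $ii'\tau$ with two front vertices shows that $w(\tau)=x_W(i\tau)$ does not depend on the front vertex $i$. Applying it to $i\tau$ shows that $\partial w(\tau)=w(\partial\tau)$ and $x(\tau)=gw(\tau)$. Put $u(\tau)=fw(\tau)$ on back faces, and $u=x_A$ on all other faces. The equation $\partial x_A=x_A\partial+fx_W$ shows that $u$ is a map of complexes, and $x$ is the image of $(u,w)$.
\end{proof}

\subsection{Deformation of a simplex}

Let $x$ be a mixed simplex for an algebraic span. Define $\gamma=\gamma_x$ on $O[k,m]$ by
\[\gamma(k)=x(k),\qquad\gamma(k\tau)=x_A(k\tau)+e\,x_W(k\tau),\qquad\gamma(\tau)=gx_W(k\tau).\]
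It is a map of complexes, because $\partial x_A=x_A\partial+fx_W$ and $\partial x_W=-x_W\partial$, and because $x_A$ and $x_W$ vanish on back faces.

Let $\Pi$ be the ordinal sum of the posets $[k]$ and $[1]\times[l]$. Define monotone maps $\phi,\psi,\chi\colon\Pi\to[m]$ by the table
\[\begin{array}{c|ccc}
&i\in[k]&(0,j)&(1,j)\\\hline
\phi&i&k&k+1+j\\
\psi&k&k+1+j&k+1+j\\
\chi&k&k&k+1+j
\end{array}\]
and define, on the normalized chains of the nerve of $\Pi$,
\[\hat x=x\phi+\gamma\psi-\gamma\chi.\]

This chain map preserves the augmentation. To see that it is positive, let $z$ be a non-degenerate simplex of $\Pi$.
\begin{itemize}[leftmargin=*]
\item If $z$ has no vertex $(0,j)$, then $\psi z=\chi z$, so $\hat x(z)=x(\phi z)$.
\item If $z$ has at least two vertices in $[k]\cup(\{0\}\times[l])$, then $\chi z=0$.
\item Otherwise $\phi z=\chi z$ is a face with first vertex $k$, so $\hat x(z)=x_B(\phi z)+\gamma(\psi z)$.
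\end{itemize}
In each case $\hat x(z)$ is positive. So $\hat x$ is a simplicial map from the nerve of $\Pi$ to $E$. By the principle above, it is defined for every span.

For a monotone map $\alpha\colon[l]\to[1]$, let $H(\alpha,x)$ be the value of $\hat x$ on the simplex
\[(0,\dots,k,(\alpha0,0),\dots,(\alpha l,l)).\]
For $0\le j\le l$, let $\omega_j(x)$ be the value of $\hat x$ on
\[(0,\dots,k,(0,0),\dots,(0,j),(1,j),\dots,(1,l)).\]

\begin{prop}\label{deform}
Let $x$ be a mixed simplex of $E$.
\begin{enumerate}[leftmargin=*]
\item The simplex $H(\alpha,x)$ has the same front face as $x$, and $H(1,x)=x$.
\item The construction $x\mapsto\hat x$ commutes with all simplicial operators on the back vertices, and with degeneracies on the front vertices.
\item If $x\in M$ or $\alpha=0$, then $H(\alpha,x)\in M$.
\item The simplex $\omega_j(x)$ is good at the vertex $(0,j)$.
\end{enumerate}
\end{prop}

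\begin{proof}
Parts (1) and (2) follow from the formulas. For (2), note that a surjection $[k']\to[k]$ preserves the last vertex.

For (3), naturality reduces us to the spans $R$ and $Q$, where the criterion of Lemma \ref{standard} applies. Let $z$ be a simplex of $\Pi$ with a vertex in $[k]$. Then $\gamma\psi z$ and $\gamma\chi z$ have no $B$-component, and they vanish if $z$ has two vertices in $[k]$. The remaining term $x(\phi z)$ satisfies the criterion if $x\in M$. If $z$ has no vertex $(1,j)$, this term lies in $A$.

For (4), let $z$ be a face containing $(0,j)$, its successor $(1,j)$, and its predecessor, which is $(0,j-1)$ or $k$. Then $\phi z$, $\psi z$ and $\chi z$ are all degenerate. So $\hat x(z)=0$ for the universal $x$, and this face is marked for every $x$.

Now let $y$ be the face of $\omega_j(x)$ opposite to $(0,j)$. We claim that $\omega_j(y)=\omega_j(x)$, and we may check this on chains. The value $y(k\tau)$ is $x(k\tau)$ if $\tau\subseteq[k+1+j,m]$, and is $\gamma_x(k\tau)$ otherwise. Hence $\gamma_y=\gamma_x$. On the simplex defining $\omega_j$, the map $\phi$ takes values in $[0,k]\cup[k+1+j,m]$, where $y$ and $x$ agree. This proves the claim.

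It follows that every face of $\omega_j(x)$ is the image of a simplex under $y_*$. If $y$ is marked, all $m$-dimensional faces of $\omega_j(x)$ are therefore marked, by Lemma \ref{marked}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collage}]
Let $E^k\subseteq E$ be the regular subobject generated by $M$ and the mixed simplices with at most $k+1$ front vertices. Then $E^{-1}=M$ and $E=\bigcup_kE^k$. We show that each $E^{k-1}\to E^k$ is inner anodyne.

For $v\in(N\cA)_k$, let $E_v$ be the simplicial set whose $l$-simplices are the mixed simplices with front face $v$ and $l+1$ back vertices. Let $L_v\subseteq E_v$ consist of those that lie in $M$ or are degenerate in the front direction. There is an evident map $\Delta[k]\star E_v\to E^k$, and we consider the inclusion
\[i_v\colon(\partial\Delta[k]\star E_v)\cup(\Delta[k]\star L_v)\hookrightarrow\Delta[k]\star E_v,\]
with markings pulled back from $E$. By the Eilenberg--Zilber lemma in the front direction, each simplex of $E^k\setminus E^{k-1}$ is uniquely obtained from a simplex of some $E_v\setminus L_v$ by a surjection on the front vertices. So $E^{k-1}\to E^k$ is a pushout of $\coprod_vi_v$.

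By Proposition \ref{deform}(1)--(3), $H$ is a simplicial map $\Delta[1]\times E_v\to E_v$. It is the identity on $\{1\}\times E_v$, and it sends
\[C=(\Delta[1]\times L_v)\cup(\{0\}\times E_v)\]
into $L_v$. Hence $i_v$ is a retract of the inclusion
\[U=(\partial\Delta[k]\star(\Delta[1]\times E_v))\cup(\Delta[k]\star C)\hookrightarrow\Delta[k]\star(\Delta[1]\times E_v)=V,\]
where the markings are pulled back along $\id\star H$. It remains to show that $U\to V$ is inner anodyne.

Let $x\in E_v\setminus L_v$ be non-degenerate of dimension $l$. In the prism over $x$, let $\tilde\omega_j$ be the simplex whose image in $E$ defines $\omega_j(x)$. Let $\eta_j$ and $\eta_{j+1}$ be its faces opposite to $(0,j)$ and $(1,j)$. As $x$ varies, the $\tilde\omega_j$ and $\eta_j$ with $0\le j\le l$ are exactly the non-degenerate simplices of $V$ outside $U$. The simplex $\eta_{l+1}$ lies in $U$. Every other face of $\tilde\omega_j$ either omits a front vertex, and so lies in $U$, or lies over a proper face of $x$.

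We can therefore proceed by increasing dimension of $x$ and, for each $x$, by decreasing $j$, adjoining $\tilde\omega_j$ and $\eta_j$ along the horn at $(0,j)$. This vertex is inner, and $\tilde\omega_j$ is good there by Proposition \ref{deform}(4). So each step is inner anodyne.
\end{proof}

\section{Proof of the theorem}

\subsection{The main case}

\begin{thm}\label{main}
Let $\cP$ be a strong Steiner $\omega$-category and $\cC$ any $\omega$-category. The natural inclusions
\[N\cP\star N\cC\hookrightarrow N(\cP\star\cC)\quad\text{and}\quad N\cP\otimes N\cC\hookrightarrow N(\cP\otimes\cC)\]
are inner anodyne. In particular, they are acyclic cofibrations in Verity's model structure and in all its left Bousfield localizations.
\end{thm}

\begin{proof}
Let $G$ be either $-\star N\cC$ or $-\otimes N\cC$. By Lemma \ref{cjoin} and \ref{V1}, we must show that $G(N\nu P)$ is exact for every strong Steiner complex $P$. Its unit is injective by \eqref{naive}. So, by Lemma \ref{upgrade}, it is enough that the unit be a weak equivalence.

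First let $P$ be finite, and argue by induction on its weight. If $P=0$ or $P=O[0]$, then $G(N\nu P)$ is either a nerve or $\Delta[0]\star N\cC$. The latter is exact by \eqref{special} and Theorem \ref{collage}.

Otherwise, by Theorem \ref{structure}, $P$ is a retract of $\Col\bK$, where the three terms of $\bK$ have smaller weight. Put $\bX=N\nu\bK$. By induction, the unit $G\bX\to NcG\bX$ is levelwise inner anodyne. By Lemma \ref{invariance} and Theorem \ref{collage}, the composite
\[M(G\bX)\to M(NcG\bX)\to N\Col(cG\bX)\]
is an injective weak equivalence. So $M(G\bX)$ is exact, by Lemma \ref{upgrade}. By Lemma \ref{products}, $G(M\bX)$ is a retract of it, and is exact as well.

The map $M\bX\to N\nu\Col\bK$ is inner anodyne, by Theorem \ref{collage} and Proposition \ref{strictcol}. By \ref{V4}, so is $G(M\bX)\to G(N\nu\Col\bK)$, and $c$ inverts this map. By two-out-of-three, the unit of $G(N\nu\Col\bK)$ is a weak equivalence. Hence so is the unit of its retract $G(N\nu P)$. This completes the induction.

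A general $P$ is the filtered union of its finite based subcomplexes. The functor $\nu$ preserves this union, and $N$, $G$ and $c$ preserve filtered colimits. So the unit of $G(N\nu P)$ is a filtered colimit of weak equivalences, and hence is one itself.
\end{proof}

\subsection{The dual case}

Write $\cC^{\op}$ for the odd dual of an $\omega$-category, and $X^{\op}$ for the reversal of a simplicial set with marking.

\begin{thm}\label{maindual}
Let $\cP$ and $\cC$ be $\omega$-categories such that $\cP^{\op}$ is strong Steiner. The natural inclusions
\[N\cC\star N\cP\hookrightarrow N(\cC\star\cP)\quad\text{and}\quad N\cC\otimes N\cP\hookrightarrow N(\cC\otimes\cP)\]
are inner anodyne.
\end{thm}

\begin{proof}
Reversing the vertices gives $O[n]^{\op}\cong O[n]$, and hence $N(\cE^{\op})\cong(N\cE)^{\op}$. Reversal preserves inner anodyne maps, so it preserves exact objects. It also exchanges the two factors of $\star$ and of $\otimes$. Thus $N\cC\star N\cP\cong(N(\cP^{\op})\star N(\cC^{\op}))^{\op}$ is exact by Theorem \ref{main}, and likewise for $\otimes$. We conclude by Lemma \ref{cjoin} and \ref{V1}.
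\end{proof}

The point is strong Steiner and self-dual, so both theorems apply to it.

\begin{cor}\label{cones}
For every $\omega$-category $\cC$, the inclusions $\Delta[0]\star N\cC\hookrightarrow N([0]\star\cC)$ and $N\cC\star\Delta[0]\hookrightarrow N(\cC\star[0])$ are inner anodyne.\qed
\end{cor}

\subsection{Two arbitrary factors}

Let $\cS$ be the $2$-category freely generated by one object and one $2$-cell.

\begin{prop}\label{counter}
On underlying simplicial sets, the inclusion $N\cS\star N\cS\hookrightarrow N(\cS\star\cS)$ is not an isomorphism on $H_5$, and the inclusion $N\cS\otimes N\cS\hookrightarrow N(\cS\otimes\cS)$ is not an isomorphism on $H_4$. Neither is a weak equivalence in Verity's model structure, or in its saturated or $n$-trivial localizations.
\end{prop}

\begin{proof}
Let $(\cE,n)$ be $(\cS\star\cS,5)$ or $(\cS\otimes\cS,4)$. For either product, the pushout-product of two boundary inclusions of disks attaches a single cell. So joins and tensor products of free $\omega$-categories are free on the evident generators; see also \cite{AL}. The generators of $\cE$ have dimensions $0,0,1,2,2,3,3,5$ in the first case and $0,2,2,4$ in the second. In both cases there is one generator $\mu$ of dimension $n$, and none of dimension $n-1$ or $n+1$.

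The source and target of $\mu$ are therefore trivial. Being parallel, they are equal. So $\mu$ and the identity of its source define a functor $h\colon\partial\cD[n+1]\to\cE$.

The retraction \eqref{retr} is an $(n+1)$-simplex of $N\cD[n+1]$, and its boundary is an $n$-cycle $z$ in $N\partial\cD[n+1]$. There is a natural chain map from the normalized chains of $N\cE$ to $\lambda\cE$, which sends a simplex to the class of its top cell. It sends $h(z)$ to $\pm\mu$. This is not a boundary, since $\lambda\cE$ is free on the generators of $\cE$. Hence $h(z)$ is non-zero in $H_n(N\cE)$.

Let $\pi$ be the functor from $\cE$ to $\cS\triangleright\cS$, respectively $\cS\times\cS$, that is adjoint to \eqref{naive}. The cell $\pi(\mu)$ is trivial, so $\pi h$ extends to $\cD[n+1]$. Thus $N\pi$ kills the class of $h(z)$. On the other hand, the composite of our inclusion with $N\pi$ is bijective on simplices. If the inclusion were an isomorphism on $H_n$, then $N\pi$ would be one too, a contradiction.

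Finally, fully marked Kan complexes are fibrant in each of the model structures mentioned. Their weak equivalences are therefore weak homotopy equivalences of the underlying simplicial sets.
\end{proof}

\end{document}
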